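# Which weights satisfy the MacWilliams identities?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all weights on all finite commutative Frobenius rings for which the weight enumerator of a linear code determines that of its dual. They are the multiples of self-dual Hamming and Doob distances. The same classification holds for every indecomposable weight on every finite Frobenius ring. This covers all weights on local rings, all weights of maximal symmetry on matrix rings, and the homogeneous weight. If the dual enumerator is required to depend linearly on the given one, the classification holds without restriction.

## 1. The problem and the results

Let $R$ be a finite Frobenius ring with unit group $U$ and generating character $\chi$. A *weight* is a map $w:R\to\mathbb Z$ with $w(0)=0$ and $w(x)>0$ for $x\ne0$. Functions on $R$ are extended additively to $R^n$. A *code* is a left submodule $C\subseteq R^n$. Put
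$$C^\perp=\{y: c\cdot y=0\text{ for all }c\in C\},\qquad W_C(t)=\sum_{c\in C}t^{w(c)}.$$
Following Wood, $w$ *respects duality* if $W_C=W_D$ implies $W_{C^\perp}=W_{D^\perp}$ for all codes $C,D$ of equal length. The problem studied in [1, 13, 14, 15] is to decide which weights do.

### Previous results

The following weights are known to respect duality: the Hamming weight [10, 12], the Lee weight on $\mathbb Z_4$ [7], the homogeneous weight on $M_2(\mathbb F_2)$ [14], and various weights derived from these by Gray maps. The best negative results are these.

- Abdelghany and Wood [1] proved failure for the Lee weight on $\mathbb Z_n$, $n\ge5$.
- Wood [13] proved failure for the homogeneous weight on $\mathbb Z_n$ for composite $n\ge6$.
- Wood [14] treated weights of *maximal symmetry* ($w(uxu')=w(x)$ for $u,u'\in U$) on chain rings and matrix rings. For matrix rings he settled size $2\times2$, the homogeneous weight, and many further weights.
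- Wood [15] proved failure for generic weights on finite fields. He assumes that $w$ is even and nondegenerate, that its minimum is attained on a single orbit of its symmetry group, and that certain correlation sums differ.

Identities of a prescribed form for the Lee and Euclidean weights were studied in [11].

### New results

Call $d$ a *Hamming–Doob weight with parameter $q\geq2$* on a finite abelian group $A$ if $A=\bigoplus A_i$ and $d(\sum a_i)=\sum d_i(a_i)$, where each block $(A_i,d_i)$ is one of the following:

1. a group of order $q$ with the Hamming weight;
2. if $q=2$, the group $\mathbb Z_4$ with the Lee weight;
3. if $q=4$, the group $\mathbb Z_4^2$ with word length in $\pm(1,0),\pm(0,1),\pm(1,1)$, which is distance in the Shrikhande graph.

Let $m=\max d$. Then $|A|=q^m$. A check on each block shows that every character $\psi$ of $A$ satisfies
$$\sum_y s^{d(y)}\psi(y)=(1+(q-1)s)^{m-d^*(\psi)}(1-s)^{d^*(\psi)},\tag{1}$$
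where $d^*$ takes exactly the values $0,\dots,m$. For $A=R$, call $d$ *self-dual* if there is $u\in U$ with $d^*(\chi(x\,\cdot))=d(ux)$ for all $x$. This does not depend on the choice of $\chi$.

Call $w$ *decomposable* if $R=L\oplus L'$ for nonzero left ideals with $w(y+y')=w(y)+w(y')$ for all $y\in L$, $y'\in L'$.

**Theorem 1.** Let $w$ be a weight on a finite Frobenius ring $R$. Consider these conditions.

- **(A)** $w$ respects duality.
- **(B)** For each $n$ there is a linear map $\Lambda_n$ with $|C|\,W_{C^\perp}=\Lambda_n(W_C)$ for all codes $C\subseteq R^n$.
- **(C)** $w$ is a multiple of a self-dual Hamming–Doob weight.

Then (B) and (C) are equivalent and imply (A). All three are equivalent if either

1. $w$ is indecomposable, or
2. $R$ is a product of local rings, for example if $R$ is commutative.

**Corollary 2.** Up to scalar multiples, the weights that respect duality are exactly the following.

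**(a) All weights on a finite field $F$.** The weights that count nonzero components in a decomposition $F=\bigoplus H_i$ into additive subgroups of equal size, whose trace-dual decomposition is $\{uH_i\}$ for some $u\ne0$. On a prime field this leaves only the Hamming weight.

**(b) All weights on $\mathbb Z_n$.** The Hamming weight, and the Lee weight on $\mathbb Z_4$. In particular, the Euclidean weight fails for every $n\ge4$.

**(c) Weights of maximal symmetry on a local Frobenius ring or on $M_k(F)$.** The Hamming weight, and the homogeneous weight on $\mathbb Z_4$, $\mathbb F_2[x]/(x^2)$ and $M_2(\mathbb F_2)$.

**Corollary 3.** Suppose the homogeneous weight of $R$ is positive on $R\setminus0$. By [5, Cor. 4.3], this means that $R$ has no quotient $\mathbb F_2\times\mathbb F_2$. Then the homogeneous weight respects duality if and only if $R$ is a field or one of
$$\mathbb Z_4,\quad \mathbb F_2[x]/(x^2),\quad \mathbb F_2\times\mathbb F_4,\quad \mathbb F_3\times\mathbb F_3,\quad M_2(\mathbb F_2).$$

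Sufficiency of (C) is essentially classical [2]. Its necessity is the new result. One case of (A)⇒(C) is not decided here: decomposable weights on rings that are not products of local rings.

### Method

We use character-theoretic dualization, which Gluesing-Luerssen [5] also applies to the homogeneous weight partition. For an arbitrary weight, we collect the Krawtchouk coefficients of its partition into a generating function and regard the logarithm as a family of dual weights. We then show that a weight enumerator determines essentially no other weight enumerator, so the dual weights are all proportional. This forces distance-regularity. The socle formula of [5] then gives Corollary 3.

Prescribing weights through multiplicity functions follows Wood [14, 15]. The even/odd construction in Section 3 is the switching component of discrete tomography [9].

## 2. The dual weights

Put
$$G_s(x)=\sum_{y\in R}s^{w(y)}\chi(xy).$$
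Poisson summation gives
$$|C|\,W_{C^\perp}(s)=\sum_{c\in C}\prod_iG_s(c_i).\tag{2}$$
Since $uC=C$ for $u\in U$, equations (1) and (2) give (C)⇒(B). Since $|C|=W_C(1)$, (B) implies (A).

Each $G_s(x)$ is a polynomial in $s$ with constant term $1$. For small $s\geq0$ we may therefore define, using the principal logarithm,
$$v_s(x)=\log G_s(x)-\log G_s(0).$$
Say that $w$ *determines* $v:R\to\mathbb C$ if any two codes of equal length with equal $w$-enumerators have the same multiset of $v$-values.

**Lemma 4.** If (A) holds, then $w$ determines $v_s$ for all small $s$.

*Proof.* Let $W_C=W_D$. Repeating every coordinate $N$ times preserves this equality. By (A) and (2), the polynomials $\prod_iG_s(c_i)$ have the same $N$-th power sum over $C$ as over $D$, for every $N$. So they form the same multiset in the domain $\mathbb C[s]$. Now take the logarithms that vanish at $s=0$. ∎

Every $f:R\to\mathbb C$ has a unique expansion $f(x)=\sum_b\tilde f(b)\chi(bx)$. Let $\mathcal E=\mathbb C^{R\setminus0}$ with its standard bilinear pairing, and let $[f]\in\mathcal E$ be the restriction of $\tilde f$. Call a vector in $\mathcal E$ *thin* if its support lies in a union of proper left ideals $L_i$ with $\prod|L_i|\le|R|$.

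**Lemma 5.** If $w$ is indecomposable, then $[v_s]$ is not thin for small $s>0$.

*Proof.* Let $\nu$ be the Nakayama automorphism of $R$, defined by $\chi(xy)=\chi(\nu(y)x)$. Then $\tilde G_s(\nu(y))=s^{w(y)}$.

Suppose $[v_s]$ is thin. Then $\log G_s=\sum f_i$ with $\tilde f_i$ supported in $L_i$. Functions with Fourier support in $L_i$ form an algebra, so $G_s=\prod g_i$ with $\tilde g_i$ supported in $L_i$. Since $\tilde G_s$ has full support, $\sum L_i=R$. The bound on $\prod|L_i|$ makes this sum direct.

Hence $\tilde G_s(\sum b_i)=\prod\tilde g_i(b_i)$ for $b_i\in L_i$. As $\tilde G_s(0)=1$, this equals $\prod\tilde G_s(b_i)$. So $w$ is additive along $R=\bigoplus\nu^{-1}(L_i)$. These left ideals are proper, so $w$ is decomposable. ∎

## 3. Rigidity

**Theorem 6.** Suppose $w$ determines $v$, where $v(0)=0$ and $[v]$ is not thin. Then there are $c\in\mathbb C$ and $u\in U$ with $v(x)=c\,w(ux)$ for all $x$.

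*Proof.* For $\eta:R^r\to\mathbb C$ and $x\in R^r$ put
$$\hat\eta(x)=\sum_y\eta(y)\chi(x\cdot y),\qquad T_f\eta(x)=\sum_y\eta(y)f(x\cdot y)=\sum_{b\in R}\tilde f(b)\,\hat\eta(bx).$$
The map $\eta\mapsto\hat\eta$ is bijective. If $\eta$ has positive integer values, then listing each coordinate $x\cdot y$ exactly $\eta(y)$ times embeds $R^r$ as a code of length $\hat\eta(0)$. The word corresponding to $x$ has $f$-value $T_f\eta(x)$.

**Step 1: complex multiplicities.** Let $\mathbf 1$ be the constant function $1$ on $R^r$. We claim:

> If $\hat\eta(0)=\hat\eta'(0)$, and $T_w\eta$ and $T_w\eta'$ have the same multiset of values on each level set of $T_w\mathbf 1$, then $T_v\eta$ and $T_v\eta'$ have the same multiset of values.

Choose a permutation $\pi$ of $R^r$ that preserves $T_w\mathbf 1$ and satisfies $T_w\eta=(T_w\eta')\circ\pi$. All pairs of equal total mass satisfying this last equation form a complex vector space defined over $\mathbb Q$. The space contains $(\mathbf 1,\mathbf 1)$, so its positive rational points are Zariski dense.

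At those points the conclusion holds by hypothesis, after clearing denominators. Equality of multisets is a Zariski-closed condition, so the claim follows.

**Step 2: functions supported on the axes.** Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $R^r$. For $a=(a_1,\dots,a_r)\in\mathcal E^r$, define $\eta_a$ by $\hat\eta_a(z\varepsilon_i)=a_i(z)$ for $z\ne0$, and $\hat\eta_a=0$ elsewhere. Then
$$T_f\eta_a(x)=\sum_i\langle\gamma_i^f(x),a_i\rangle,\qquad\text{where}\quad\gamma_i^f(x)(z)=\sum_{b:\ bx=z\varepsilon_i}\tilde f(b).$$
Put $\gamma_J^f=\sum_{i\in J}\gamma_i^f$. Let $\Gamma(f)$ be the set of all vectors $\gamma_J^f(x)$, over all $r$, $x$ and $J$. Every coordinate of such a vector is a subset sum of the numbers $\tilde f(b)$, so $\Gamma(f)$ is finite.

The vector $\gamma_i^f(x)$ is supported in the left ideal $L_i=\{z:z\varepsilon_i\in Rx\}$. Since $\bigoplus L_i\varepsilon_i\subseteq Rx$, we have $\prod|L_i|\le|Rx|\le|R|$. Let $X_0=\{u\varepsilon_i:u\in U,\ 1\le i\le r\}$. There are two cases.

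- If $x\notin X_0$, every $L_i$ is proper, so every $\gamma_J^f(x)$ is thin.
- If $x=u\varepsilon_i$, then $\gamma_i^f(x)=[f(u\,\cdot)]$ and the other $\gamma_j^f(x)$ vanish.

Put $p_a(\gamma)=\sum_je^{\langle\gamma,a_j\rangle}$. If $X\subseteq R^r$ is invariant under coordinate permutations, then
$$\sum_{x\in X}e^{T_f\eta_a(x)}=\frac1{r!}\sum_{x\in X}\sum_{\Pi}\prod_{J\in\Pi}(-1)^{|J|-1}(|J|-1)!\;p_a(\gamma_J^f(x)),\tag{3}$$
where $\Pi$ runs over the set partitions of $\{1,\dots,r\}$. Indeed, the left side is symmetric in $a_1,\dots,a_r$. Average it over all permutations of the $a_j$, and apply Möbius inversion in the partition lattice to the sum over permutations.

**Step 3: switching.** Let $\beta=[v]$, which is nonzero. Suppose $\beta$ is not a multiple of any element of $\Gamma(w)$. Put $\Delta=\Gamma(w)\cup(\Gamma(v)\setminus\mathbb C\beta)$. For each $\gamma\in\Delta$ choose $h_\gamma\in\mathcal E$ with
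$$\langle\gamma,h_\gamma\rangle=0,\qquad\langle\beta,h_\gamma\rangle=1.$$
Let $h\in\mathcal E$ be arbitrary and put $r=2^{|\Delta|-1}$. Let $a$ list the vectors $h+\sum_{\gamma\in K}h_\gamma$ for the subsets $K\subseteq\Delta$ of even size, and let $a'$ list those for odd size. Then
$$p_a(\delta)-p_{a'}(\delta)=e^{\langle\delta,h\rangle}\prod_{\gamma\in\Delta}\bigl(1-e^{\langle\delta,h_\gamma\rangle}\bigr).\tag{4}$$
This vanishes whenever $\delta$ is a multiple of an element of $\Delta$.

Apply (3) with $f=\tau w$ for all $\tau\in\mathbb C$, and with $X$ a level set of $T_w\mathbf 1$. It shows that $T_w\eta_a$ and $T_w\eta_{a'}$ have the same multiset of values on $X$. Both $\eta_a$ and $\eta_{a'}$ have mass $0$, so Step 1 gives
$$\sum_xe^{T_v\eta_a(x)}=\sum_xe^{T_v\eta_{a'}(x)}.$$
Since $\beta$ is not thin, every nonzero thin element of $\Gamma(v)$ lies in $\Delta$. By (3) and (4), the sums over $R^r\setminus X_0$ agree. Hence so do the sums over $X_0$. With $\beta_u=[v(u\,\cdot)]$, this says
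$$\sum_{u\in U}e^{\langle\beta_u,h\rangle}\prod_{\gamma\in\Delta}\bigl(1-e^{\langle\beta_u,h_\gamma\rangle}\bigr)=0\qquad\text{for all }h.$$
Distinct exponential functions of $h$ are linearly independent. But the coefficient of $e^{\langle\beta,h\rangle}$ is a positive multiple of $(1-e)^{|\Delta|}$, a contradiction.

So $\beta$ is a multiple of an element of $\Gamma(w)$. That element is not thin, so it equals $[w(u\,\cdot)]$ for some $u\in U$. Thus $v-c\,w(u\,\cdot)$ is constant for some $c$, and it vanishes at $0$. ∎

## 4. Proportional dual weights force (C)

We use two published theorems.

- **Egawa [4].** A distance-regular graph of diameter $m$ with $c_i=i$ and $b_i=(m-i)(q-1)$ is a Cartesian product of copies of $K_q$ and, if $q=4$, possibly Shrikhande graphs.
- **[6, Ch. 6].** Every automorphism of a Cartesian product of connected prime graphs is given by a permutation of the factors together with isomorphisms between them. Complete graphs and the Shrikhande graph are prime.

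**Proposition 7.** Suppose that for each small $s>0$ there is $u\in U$ with $v_s\in\mathbb C\,w(u\,\cdot)$. Then (C) holds.

*Proof.* Since $U$ is finite and $v_s$ is analytic in $s$, one $u$ works for all $s$. Let $\kappa$ be the least nonzero value of $w$. Put
$$d=w/\kappa,\quad z=s^\kappa,\quad S=\{a:d(a)=1\},\quad k=|S|,\quad\theta(x)=\sum_{a\in S}\chi(xa).$$

**Distance-regularity.** We have $v_s=z(\theta-k)+o(z)$, and all the $v_s$ lie on one line. Hence $v_s=\ell(z)(\theta-k)$ for a differentiable function $\ell$. The function $p(y)=z^{d(y)}/G_s(0)$ has Fourier transform $e^{v_s}$. Therefore
$$\partial_zp(y)=\ell'(z)\Bigl(\sum_{a\in S}p(y-a)-kp(y)\Bigr).$$
Divide by $p(y)$ and subtract the resulting equation for $y=0$. With $F_y=\sum_{a\in S}z^{d(y-a)-d(y)}$, we get $d(y)=z\ell'(z)(F_y-F_0)$. So
$$F_y=F_0+d(y)E,\qquad\text{where }E=F_a-F_0\text{ for any }a\in S.$$
All exponents in $F_0$ are at least $1$. The only term of $F_a$ with negative exponent is $z^{-1}$. Comparing coefficients of $z^{-1}$ shows that $d(y)$ is the number of $a\in S$ with $d(y-a)=d(y)-1$. Thus $d$ takes exactly the values $0,1,\dots,m$ for some integer $m$.

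If $d(y)=m$, then $F_y$ has no positive exponents. Hence $E=z^{-1}+(q-2)-F_0/m$, where the integer $q-2\ge0$ is the constant term of $F_a$. For $d(y)=i$ this gives
$$F_y=iz^{-1}+i(q-2)+(1-i/m)F_0.$$
For $i=m-1$ no exponent of $F_y$ exceeds $1$. So $F_0=kz$, which means $S=-S$. Setting $z=1$ gives $k=m(q-1)$.

Thus the Cayley graph of $(R,S)$ is distance-regular with $c_i=i$ and $b_i=(m-i)(q-1)$, and $d$ is the distance from $0$. In particular $|R|=q^m$, and:

> **(∗)** An element at distance $2$ has exactly two ordered representations as a sum of two elements of $S$.

**Elements of order four.** Suppose $a\in S$ and $d(2a)=2$. By (∗), $2a=2a'$ for some $a'\in S\setminus\{a\}$. If the involution $a-a'$ is not in $S$, then $a'=-a$, and so $4a=0$. For otherwise $a-a'$ would have the three distinct representations $(a,-a')$, $(-a',a)$ and $(a',-a)$.

**Blocks for $q=2$.** The graph has no triangles, so the last paragraph shows that every element of $S$ has order $2$ or $4$. The cyclic groups generated by the sets $\{\pm a\}\subseteq S$ together generate $R$. The product of their orders is $2^{|S|}=|R|$, so their sum is direct. They are blocks of types 1 and 2.

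**Blocks for $q\ge3$.** Apply Egawa's theorem. Translation $\tau$ by an element of $S$ moves every vertex to a neighbour.

Suppose $\tau$ carries factor $i$ to a factor $j\ne i$. Fix all coordinates of $x$ except $x_i$. Unless $x_i$ takes one of at most two values, $x$ and $\tau x$ differ in both coordinates $i$ and $j$. This is impossible. So $\tau$ acts coordinatewise, and nontrivially on only one factor. It follows that $R=\bigoplus A_i$, where the Cayley graph of $(A_i,S\cap A_i)$ is the $i$-th factor. Complete factors are blocks of type 1.

For a Shrikhande factor, $S\cap A_i$ is an induced hexagon $a_0,\dots,a_5$. The element $a_0+a_2$ is a common neighbour of $a_0$ and $a_2$, so it is $0$ or $a_1$. If it were $0$, then $-a_1$ would also be a common neighbour, so $a_1=-a_1$. Then $a_0,a_1,a_0+a_1$ would be a triangle in the hexagon.

Hence $a_{j-1}+a_{j+1}=a_j$ for all $j$, and the hexagon is $\{\pm a,\pm b,\pm(a+b)\}$. It contains no involution, and $d(2a)=d(2b)=2$. So $4a=4b=0$. As $|A_i|=16$, this is a block of type 3.

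**Self-duality.** By (1), $v_s(x)$ is a nonzero multiple of $d^*(\chi(x\,\cdot))$. So $d^*(\chi(x\,\cdot))$ is proportional to $d(ux)$. Both have maximum $m$, so they are equal. ∎

Lemmas 4 and 5, Theorem 6 and Proposition 7 prove **(A)⇒(C) for indecomposable weights**.

**Proof of (B)⇒(C) for all weights.** Fix a small $s>0$. By (2) and (B), for each $n$ there is a linear functional $\lambda$ with $\sum_{c\in C}e^{v_s(c)}=\lambda(W_C)$ for all $C\subseteq R^n$. The generators of a cyclic module $Rc$ are the elements $uc$ with $u\in U$ [12, Prop. 5.1]. Induction on $|Rc|$ therefore gives
$$\sum_ue^{v_s(uc)}=\lambda\Bigl(\sum_ut^{w(uc)}\Bigr)\qquad(c\in R^n).$$
Let $F$ be a polynomial in variables indexed by $R\setminus0$. Encode its monomials as words $c$ of a common length, padded with zeros. We obtain
$$\sum_uF\bigl((t^{w(ux)})_x\bigr)\equiv0\quad\Longrightarrow\quad\sum_uF\bigl((e^{v_s(ux)})_x\bigr)=0.$$
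The union $Z$ of the monomial curves $\{(t^{w(ux)})_x:t\in\mathbb C\}$ is Zariski closed and $U$-stable. Suppose $(e^{v_s(x)})_x\notin Z$. Then some $F$ vanishes on $Z$ and equals $1$ on the finite $U$-orbit of this point, which contradicts the implication above.

So $e^{v_s(x)}=t^{w(ux)}$ for some $t$ and $u$ and all $x\neq0$. Then $w(uy)v_s(x)-w(ux)v_s(y)\in2\pi i\mathbb Z$, and for small $s$ this number must be $0$. Proposition 7 applies. ∎

## 5. Products of local rings

It remains to compare factors of $R$, which may have different characteristics. For this we construct a polynomial that is a ratio of weight enumerators over any two given fields. The notation in the next proposition and its proof is independent of earlier sections.

**Proposition 8.** Let $q$ be a prime power and $c$ a positive multiple of $q-1$. Put $P(t)=1+ct^k(t-1)$. For every sufficiently large $k$ there are linear codes $C,C'$ over $\mathbb F_q$ and an integer $e\geq1$ whose Hamming enumerators satisfy $W_{C'}(t)=P(t^e)W_C(t)$.

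*Proof.* Inequalities between polynomials are coefficientwise, and $\|E\|$ is the sum of the absolute values of the coefficients of $E$.

**Step 1: realizable polynomials.** For a finite $\mathbb F_q$-space $V$, let $\mathcal N$ be the cone of nonnegative rational combinations of the indicator functions of the sets $\{\lambda\ne0\}$, $\lambda\in V^*$. Averaging over $\lambda$ shows that the indicator $\iota$ of $V\setminus0$ lies in $\mathcal N$.

Call $W$ *realizable with margin $g\ge0$* if $W=\sum_{x\in V}t^{f(x)}$, where $f$ is integer-valued, positive off $0$, and $f-g\iota\in\mathcal N$. Clearing denominators shows that $W(t^e)$ is then a Hamming enumerator for all sufficiently divisible $e$. It suffices to find $W$ such that $W$ and $PW$ are both realizable.

Products of realizable polynomials are realizable. If $W$ is realizable, then $1+t^g(W-1)$ has margin $g$. We need two further operations.

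*Moving.* Changing the exponents of nonconstant terms to other positive integers, in groups of $q-1$ equal terms, costs at most the total displacement in margin.

To see this, let $\iota_\ell$ be the indicator of a punctured line $\ell$. Averaging over the functionals that vanish on $\ell$, and over those that do not, gives $\iota-\iota_\ell\in\mathcal N$ and $\iota+\iota_\ell/(q-1)\in\mathcal N$. So adding $\delta\iota_\ell$ to $f$ costs at most $(q-1)|\delta|$.

In particular, suppose $W$ has margin $g$ and $W'=W+(t-1)E$, where $E\in(q-1)t\mathbb Z[t]$, $W'\geq0$ and $\|E\|\le g$. Then $W'$ is realizable, because matching the exponents in increasing order has total displacement $\|E\|$.

*Stacking.* Let $W_1$ have margin $g$ and mean exponent at most $\mu$, where $g$ and $\mu$ are integers. If $W_2$ is realizable, then
$$W_1+W_1(1)\,t^{\mu+g}(W_2-1)$$
has margin $g$.

To see this, write $f_1=g\iota+f_0$ with $f_0\in\mathcal N$ of mean $\mu_0\le\mu$. Average each functional occurring in $f_0$ over all its extensions to $V_1\oplus V_2$. The resulting function of $(x,y)$ equals $f_0(x)$ if $y=0$, and $\mu_0$ otherwise. Now add $g\iota(x,y)+f_2(y)+(\mu-\mu_0)\iota(y)$.

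**Step 2: staircases.** Put $\alpha=\log_2q$ and $T=t^k$. Fix an integer $D>2\alpha(\alpha+1)$ and a power $Q$ of $q$ with $Q>2c^2q^{D+1}$. All asymptotics are for $k\to\infty$.

Let $L=2^l\geq2$ and $H=Qq^l=QL^\alpha$, and suppose $H^2=o(k)$. On a space of size $H$, consider the function
$$k\Bigl(\iota(x)+\sum_{0\le i<l,\ x_i\ne0}2^i\Bigr).$$
It has margin $k$ and mean at most $k(L-(L-1)/q)$. Its enumerator is $1+\sum_{j=1}^Ln_jT^j$, where each $n_j\ge Q-1$ is divisible by $q-1$.

Put $A_0=1$. For $j\ge1$, define a Laurent polynomial $A_j$ by placing the coefficient $(q-1)\min(i,c)$ at exponent $i-(j+1)c$ for $i=1,2,\dots$. Stop when the total reaches $n_j$, reducing the last coefficient if necessary. The first $2c$ coefficients are not reduced, and all exponents are $O(H)$.

The negative coefficients of $(t-1)A_j$ are at least $-(q-1)$ and occur only at exponents in $(-(j+1)c,-jc]$. At those exponents $A_{j+1}$ has coefficient $c(q-1)$. Hence
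$$A_j':=A_j+c(t-1)A_{j-1}\ge0\qquad(1\le j\le L).$$
By moving, $K=\sum_{j=0}^LT^jA_j$ has margin $k-O(H^2)$ and mean at most $k(L-(L-1)/q)+o(k)$. Moreover,
$$PK=K'+Y,\qquad K'=1+\sum_{j=1}^LT^jA_j',\qquad Y=cT^{L+1}(t-1)A_L.\tag{5}$$
Both $K'-1$ and $K'-P=TA_1+\sum_{j\ge2}T^jA_j'$ are nonnegative. We call $K$ the *staircase of length $L$*.

**Step 3: absorbing $Y$.** Take the least $B$ of the form $(q^m-1)/(q-1)$ with $b:=B^D\ge3k$. Then $b=O(k)$ and $B=O(k^{1/D})$. Put $N=qBb$. By moving from $1+(q^m-1)t^N$, each factor of
$$F=\prod_{j=0}^{D-1}\Bigl(1+(q-1)t^N\sum_{i=0}^{B-1}t^{iB^j}\Bigr)$$
is realizable. We have $F(1)=O(k)$. By uniqueness of base-$B$ expansions, the coefficients of $F$ are at most $q^D$, and its part of degree at least $DN$ is
$$\Phi=(q-1)^Dt^{DN}(1+t+\dots+t^{b-1}).$$

Let $L$ be the least power of $2$ with $Lk\ge DN+2k$, so that $L=O(B)$. Let $K$ be the staircase of length $L$, and put $X=FK$. Then $X$ is realizable and $X(1)=O(kB^\alpha)$.

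We claim that $(X-1)P\ge0$, and that its coefficients are at least $1$ throughout
$$I=[DN+2k,\ DN+(L+2)k].$$
By (5),
$$(X-1)P=(F-1)K'+(K'-P)+FY\ \ge\ \Phi K'+FY.$$
For $n\in I$, choose $j\in\{1,\dots,L\}$ with $n-DN-jk\in[k,2k]$. The coefficient of $t^n$ in $\Phi T^jA_j'$ is $(q-1)^Dn_j\ge Q-1$.

Every coefficient of $FY$ is at least $-c^2q^{D+1}$. The polynomial $(t-1)F$ has negative coefficients only in degrees $0,\dots,DN$. So the negative coefficients of $FY$ lie within $o(k)$ of the interval $[(L+1)k,\ (L+1)k+DN]$, and hence inside $I$. The choice of $Q$ now proves the claim.

**Step 4: assembly.** Let $L_1$ be the least power of $2$ with $L_1\geq B^{\alpha+1}$. Then $H_1=QL_1^\alpha$ satisfies $H_1^2=o(k)$, by the choice of $D$. Let $K_1$ be the staircase of length $L_1$, and write $PK_1=K_1'+Y_1$ as in (5). It has margin $g=\lfloor k/2\rfloor$. Let $\mu$ be its mean rounded up, and put
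$$M=(L_1-2)k-DN,\qquad g'=M-\mu-g.$$
For large $k$,
$$g'\ge k(L_1-1)/q-O(kB)>cX(1).$$
The polynomial $1+t^{g'}(X-1)$ has margin $g'$. By the claim and moving, $1+t^{g'}(X-1)P$ is also realizable. Stacking each of these on $K_1$ shows that
$$W=K_1+H_1t^M(X-1)\qquad\text{and}\qquad W''=K_1+H_1t^M(X-1)P$$
both have margin $g$. Finally,
$$PW=W''+(t-1)cTK_1=K_1'+H_1t^M(X-1)P+Y_1.$$
The coefficients of $Y_1$ are at least $-c(q-1)>-H_1$. They occur at exponents $M+DN+3k+o(k)$, which lie in $M+I$. So $PW\ge0$ by the claim. Since $\|cTK_1\|=cH_1<g$, moving from $W''$ shows that $PW$ is realizable. ∎

**Proof of (A)⇒(C) for products of local rings.** Write $R=\prod R_j$ and $w=\sum w_j$ with as many ring factors as possible. All idempotents of $R$ are central, so each $w_j$ is indecomposable. Considering codes supported on $R_j$ shows that $w_j$ respects duality. Hence $w_j=\kappa_jd_j$, where $d_j$ is a self-dual Hamming–Doob weight with some parameter $q_j$. It suffices to show that $(\kappa_j,q_j)$ does not depend on $j$. We compare $j=1$ and $j=2$.

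A minimal left ideal of $R_j$ is one-dimensional over a quotient field $F_j$ of $R_j$, and we identify it with $F_j$. Given a linear code over $F_j$, replace each coordinate $x$ by the block $(ax)_{a\in F_j^*}$. The result is an $R_j$-code whose $w_j$-weights are a fixed positive multiple of the original Hamming weights.

Apply Proposition 8 to $F_1$ and $F_2$ with the same $c$ and $k$. After repeating coordinates and padding with zeros, we obtain a single $e$ and codes $C_j,C_j'\subseteq R_j^n$ with
$$W_{C_j'}(t)=P(t^e)W_{C_j}(t)\qquad(j=1,2).$$
The $R$-codes $C_1'\times C_2$ and $C_1\times C_2'$ have equal enumerators, and hence so do their duals. By (1) and (2), this gives $P(\tau_1^e)=P(\tau_2^e)$ for $0<s<1$, where
$$\tau_j=\Bigl(\frac{1-s^{\kappa_j}}{1+(q_j-1)s^{\kappa_j}}\Bigr)^{1/\kappa_j}=1-\frac{q_j}{\kappa_j}s^{\kappa_j}+\cdots.$$
Since $P'(1)\ne0$, we get $\tau_1=\tau_2$ for small $s$. So $\kappa_1=\kappa_2$ and $q_1=q_2$. This completes the proof of Theorem 1. ∎

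## 6. Proofs of the corollaries

As before, $S=\{a:d(a)=1\}$.

**Proof of Corollary 3.** The normalized homogeneous weight $\omega$ has average $1$ on every nonzero left ideal [3], so it is indecomposable. We use Honold's formula [8],
$$\omega(x)=1-\frac1{|U|}\sum_{u\in U}\chi(xu).$$
We also use Gluesing-Luerssen's socle formula [5, Th. 4.2]. It gives $\omega=1$ outside the socle. For $R=\prod M_{m_i}(\mathbb F_{q_i})$ and $x$ with ranks $r_i$, it gives
$$\omega(x)=1-\prod_i\prod_{j=0}^{r_i-1}\frac{-1}{q_i^{m_i-j}-1}.\tag{6}$$

Assume (C). The coefficient of $s$ in (1) gives
$$\sum_{a\in S}\chi(xa)=m(q-1)-q\,d^*(\chi(x\,\cdot)).\tag{7}$$
Here $d^*(\chi(x\,\cdot))=d(x)$, because $\omega$ is invariant under units. Comparing (7) with Honold's formula gives $S=U$ and $\omega(1)=q/(m(q-1))$. If $m=1$, then $R$ is a field. Let $m\ge2$, so that $\omega(1)\le1$.

If $R$ is not semisimple, then $1$ lies outside the socle, so $\omega(1)=1$. This forces $q=m=2$, and $R$ is $\mathbb Z_4$ or $\mathbb F_2[x]/(x^2)$.

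If $R$ is semisimple, then (6) gives $\omega(1)=1-1/N$ with $N=\prod_i\prod_{j=1}^{m_i}(q_i^j-1)$. Thus
$$qN=m(q-1)(N-1).$$
If $N=2$, then $|R|=3\cdot2^j$ for some $j$, which is not of the form $q^m$. The other solutions are $(m,q,N)=(3,2,3)$, $(2,3,4)$ and $(2,4,3)$. They give $(|R|,|U|)=(8,3)$, $(9,4)$ and $(16,6)$. The corresponding semisimple rings are $\mathbb F_2\times\mathbb F_4$, $\mathbb F_3\times\mathbb F_3$ and $M_2(\mathbb F_2)$.

Conversely, in each listed case $\omega$ is proportional to a Hamming–Doob weight with $S=U$:

- For fields and $\mathbb Z_4$, take the Hamming and Lee weights.
- The rings $\mathbb F_2[x]/(x^2)$, $\mathbb F_2\times\mathbb F_4$ and $\mathbb F_3\times\mathbb F_3$ are the group algebras $\mathbb F_2[C_2]$, $\mathbb F_2[C_3]$ and $\mathbb F_3[C_2]$. Count nonzero coefficients.
- For $M_2(\mathbb F_2)=\mathbb F_4\oplus\mathbb F_4\sigma$, where $\sigma$ is the Frobenius map, count nonzero components.

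Equation (7) and Honold's formula then give self-duality. ∎

**Proof of Corollary 2.** (a) A field has no elements of additive order $4$, so all blocks have type 1. The function $d^*$ counts nonzero components in the trace-dual decomposition. The weight $d$ determines the $H_i$, since they are the maximal subgroups contained in $S\cup\{0\}$. So self-duality is the stated condition.

(b) The orders of any two blocks have a common prime factor. Hence a cyclic group consists of a single block, of type 1 or 2. Both types are self-dual.

(c) The listed weights respect duality, so only necessity remains. Weights on local rings are indecomposable. So are weights of maximal symmetry on $M_k(F)$: for an idempotent $e\ne0,1$, there is $y$ such that $y$, $ye$ and $y(1-e)$ all have rank one. Thus (C) holds. By (∗), a nonzero element with more than two representations in $S+S$ lies in $S$.

Let $R$ be local. Since $S$ generates $R$, it contains a unit, and hence all of $U$. Every nonunit is a sum of two units in $|U|$ ways. So $d$ is the Hamming weight unless $|U|\le2$. In that case the only other possibility is $|R|=4$ and $S=U$.

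Let $R=M_k(F)$, so that $S$ is a union of rank classes. Suppose $S$ contains rank $r\ge2$. For every invertible upper triangular $r\times r$ matrix $a$, padded with zeros, both terms of $E_{12}=a+(E_{12}-a)$ have rank $r$. This gives more than two representations unless $|F|=r=2$. In that case, if $k\ge3$, the choice $a=E_{11}+E_{32}$ gives a third. So either $S$ contains rank one, or $R=M_2(\mathbb F_2)$ and $S=U$.

Finally, suppose $S$ contains ranks $1$ and $j<k$. Each rank-one idempotent $e\in M_{j+1}(F)$ gives a representation $I_{j+1}=e+(I_{j+1}-e)$, and there are more than two such $e$. So $S$ contains rank $j+1$. By induction, $d$ is the Hamming weight. ∎

## References

1. N. Abdelghany and J. A. Wood, Failure of the MacWilliams identities for the Lee weight enumerator over $\mathbb Z_m$, $m\ge5$, *Discrete Math.* 343 (2020).
2. P. Delsarte, An algebraic approach to the association schemes of coding theory, *Philips Res. Rep. Suppl.* 10 (1973).
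3. M. Greferath and S. E. Schmidt, Finite-ring combinatorics and MacWilliams' equivalence theorem, *J. Combin. Theory Ser. A* 92 (2000), 17–28.
4. Y. Egawa, Characterization of $H(n,q)$ by the parameters, *J. Combin. Theory Ser. A* 31 (1981), 108–125.
5. H. Gluesing-Luerssen, The homogeneous weight partition and its character-theoretic dual, arXiv:1403.4452.
6. R. Hammack, W. Imrich and S. Klavžar, *Handbook of Product Graphs*, 2nd ed., CRC Press, 2011.
7. A. R. Hammons, P. V. Kumar, A. R. Calderbank, N. J. A. Sloane and P. Solé, The $\mathbb Z_4$-linearity of Kerdock, Preparata, Goethals, and related codes, *IEEE Trans. Inform. Theory* 40 (1994), 301–319.
8. T. Honold, Characterization of finite Frobenius rings, *Arch. Math.* 76 (2001), 406–415.
9. G. G. Lorentz, A problem of plane measure, *Amer. J. Math.* 71 (1949), 417–426.
10. F. J. MacWilliams, A theorem on the distribution of weights in a systematic code, *Bell System Tech. J.* 42 (1963), 79–94.
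11. Y. Tang, S. Zhu and X. Kai, MacWilliams type identities on the Lee and Euclidean weights for linear codes over $\mathbb Z_\ell$, arXiv:1605.08994.
12. J. A. Wood, Duality for modules over finite rings and applications to coding theory, *Amer. J. Math.* 121 (1999), 555–575.
13. J. A. Wood, Homogeneous weight enumerators over integer residue rings and failures of the MacWilliams identities, *Rev. Un. Mat. Argentina* 64 (2023), 333–353.
14. J. A. Wood, Weights with maximal symmetry and failures of the MacWilliams identities, arXiv:2404.07154.
15. J. A. Wood, Weights on finite fields and failures of the MacWilliams identities, arXiv:2601.02608.
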